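\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[all]{xy}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theoremb}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\numberwithin{equation}{section}

\newcommand{\p}{\overline{p}}
\newcommand{\Gp}{\mathscr{G}_{\overline{p}}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\tP}{\widetilde{P}}
\newcommand{\ev}{\mathtt{eval}}
\newcommand{\sing}{\operatorname{Sing}}
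\newcommand{\codim}{\operatorname{codim}}
\newcommand{\hol}{\operatorname{holink}_{\mathtt{s}}}
\newcommand{\eps}{\varepsilon}

\title[Gajer spaces and truncations of links]
{Gajer spaces as Postnikov truncations of links: a~short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gajer attaches a simplicial set to a stratified space and a perversity.
Chataur, Saralegi-Aranguren and Tanr\'e have shown that, for Quinn's manifold
homotopically stratified spaces, its homotopy type is obtained by replacing each
link with a Postnikov section.

We give a simpler proof of this theorem. A space of paths takes the place of the
mapping cylinder neighborhood of a stratum, and one transversality argument takes
the place of the Mayer--Vietoris and Van Kampen theorems. No earlier result on
Gajer's construction is needed, and the links may be disconnected.
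\end{abstract}

\maketitle

\section*{Introduction}

The intersection homology of M.~Goresky and R.~MacPherson \cite{GM} is computed
from chains that meet the singular strata in dimensions bounded by a perversity
$\p$. There are two ways of building a space from the same data. M.~Banagl
\cite{Ban} modifies a stratified space $X$ near its singularities, using a
homological truncation of the links. P.~Gajer \cite{Gaj} keeps $X$ and selects
the singular simplexes which satisfy the bounds together with all their faces.
They form a simplicial set $\Gp X$.

\medskip
D.~Chataur, M.~Saralegi-Aranguren and D.~Tanr\'e \cite{CST} found that the second
construction is an Eckmann--Hilton dual of the first. Suppose that $X$ is a
homotopically stratified space in the sense of F.~Quinn \cite{Qui}, with one
singular stratum $S$. Let $H=\hol(X,S)$ be the space of paths which start in $S$
and leave it at once. They consider the homotopy pushout $\cL_\Phi X$ of
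\[
\tP_kH\longleftarrow H\xrightarrow{\ \ev_1\ }X\setminus S,
\]
where $\tP_kH$ is the fibrewise Postnikov section of $\ev_0\colon H\to S$ and
$k=D\p(S)$ is the value of the complementary perversity. With more strata, the
same operation is iterated; the result is called the \emph{linkwise
localization} of $X$. Their main theorem reads as follows.

\begin{theorem}[{\cite[Theorem 4.2]{CST}}]\label{thm:A}
Let $X$ be a manifold homotopically stratified space, with finitely many strata
and connected local holinks, and let $\p$ be a perversity on $X$. Then the
linkwise localization $\cL_\Phi X$, formed with the Postnikov $D\p(S)$-section at
each singular stratum $S$, is homotopy equivalent to $|\Gp X|$.
\end{theorem}

The proof in \cite{CST} is the only one we know of. It identifies a neighborhood
of $S$ with a mapping cylinder, following Quinn and G.~Friedman \cite{Fri}. It then
shows that $\Gp$ turns the projection of this cylinder into a Kan fibration, and
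computes the fibre with the cone formula of \cite{CSTpi}. The pieces are glued by
means of two further results of \cite{CSTpi}, a Mayer--Vietoris theorem with local
coefficients and a Van Kampen theorem, which use the pseudo-barycentric
subdivisions of \cite{CSTdim}.

\medskip
None of these results is needed here. Our proof has three ingredients.
\begin{enumerate}[1.]
\item Excision for $\Gp$ follows from transversality, if all the vertices of a
subdivision are moved at the same time.
\item The space $E=H\cup\{\text{constant paths in }S\}$ can replace a neighborhood
of $S$. The simplicial sets $\Gp H$ and $\Gp E$ agree up to dimension $k+1$. Above
this dimension, boundaries of simplexes are filled in $\Gp E$ by shortening paths.
These two facts say that $|\Gp E|$ is the fibrewise Postnikov section of $|\Gp H|$.
\item The space $H$ is dominated by an open subset of $X\setminus S$. So the
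induction only requires information on open subsets of $X$, and we never have to
know that a holink is itself homotopically stratified.
\end{enumerate}
We quote a single result of stratified topology, due to B.~Hughes
(Proposition~\ref{prop:hughes}). It is also used in \cite{CST}, it involves no
perversity, and for two strata it is just Quinn's definition. The other quoted
facts are standard topology. We obtain slightly more than Theorem~\ref{thm:A}: the
links need not be connected, and manifolds serve only to pass from a weak
equivalence to a homotopy equivalence (Theorem~\ref{thm:main}).

\medskip
Several ideas are borrowed. The plan of removing one bottom stratum at a time is
that of \cite{CST}. The space $E$ is due to E.~Fadell \cite{Fad}. The comparison of
a holink with a deleted neighborhood goes back to \cite[Lemma 2.4]{Qui}; see also
\cite{HR}. Barycentres are moved into general position in \cite{CSTdim}, by an
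inductive method. Our filling argument is a fibrewise form of the coning which
underlies the cone formulas of \cite{CSTdim,CSTpi}.

\medskip
\paragraph{\bf Outline of the paper}
Section~\ref{sec:perv} sets up the language. Section~\ref{sec:quinn} deals with
paths in Quinn's spaces, and Section~\ref{sec:gajer} with Gajer's simplicial set.
In Section~\ref{sec:trunc} we define the linkwise localization, prove the theorem
and give an example.

\medskip
\paragraph{\bf Notation and convention}
Spaces are compactly generated and weak Hausdorff, manifolds are separable and
metrizable, and $I=[0,1]$. Spaces of paths in a metric space carry the uniform
metric, and $\ev_t(\omega)=\omega(t)$. The interior of a simplex $F$ is
$\mathring F$. The \emph{gluing lemma} is the invariance of homotopy pushouts under
weak equivalences. For spaces, the homotopy pushout is the ordinary double mapping
cylinder. (The teardrop topology used in \cite{CST} gives it the same homotopy
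type, as one sees by collapsing collars.)

\section{Perversities and labelled spaces}\label{sec:perv}

A \emph{stratified space} is a space $X$ with a filtration
$\emptyset=X^{-1}\subset X^0\subset\dots\subset X^n=X$ by closed subsets, such that
the closure of each stratum is a union of strata. Here the \emph{strata} are the
path components $T$ of the sets $X^j\setminus X^{j-1}$, and $\codim T=n-j$. They are
ordered by $S\preceq T$ if $S\subset\overline T$. The maximal ones are
\emph{regular} and the others \emph{singular}. A \emph{perversity} $\p$ assigns an
element of $\mathbb Z\cup\{\pm\infty\}$ to each singular stratum $T$. We put
\[
D\p(T)=\codim T-2-\p(T),\qquad k_T=\max\,(D\p(T),-2).
\]

We fix $\p$ and a metric stratified space $X$ with finitely many strata. The
following notion covers $X$, its open subsets and its path spaces.

\begin{definition}
A \emph{labelled space} is a metrizable space $Y$ with a partition into subsets
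$Y_T$, indexed by the strata $T$ of $X$. These subsets may be empty or
disconnected, and the points of $Y_T$ have the \emph{label} $T$. A \emph{morphism}
is a continuous map which preserves labels. A \emph{homotopy} is a morphism
$Y\times I\to Z$, where $(y,u)$ has the label of $y$. We say that $Y$ is
\emph{dominated} by $Z$ if there are morphisms $Y\to Z\to Y$ whose composite is
homotopic to the identity.
\end{definition}

\begin{definition}[\cite{Gaj}]
A singular simplex $\sigma\colon\Delta\to Y$ of a labelled space is \emph{full} if,
for each face $F$ of $\Delta$ (including $\Delta$) and each singular $T$, the set
$F\cap\sigma^{-1}Y_T$ lies in a compact polyhedron of dimension at most
$\dim F-2-D\p(T)$. The set of full simplexes is denoted by $\Gp Y$.
\end{definition}

Say that a subset of a simplex $F$ has \emph{codimension $\geq c$} if it is covered
by finitely many affine subspaces of codimension $\geq c$ of the affine hull of
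$F$. For $c>\dim F$, this means that it is empty. A closed face is a finite union
of open faces, so $\sigma$ is full if, and only if,
\begin{equation}\label{eq:full}
\mathring F\cap\sigma^{-1}Y_T\ \text{ has codimension }\geq k_T+2\text{ in }F,
\quad\text{for all faces $F$ and all singular $T$.}
\end{equation}

\section{Paths in Quinn's spaces}\label{sec:quinn}

Let $S$ be a closed stratum of $X$. The \emph{stratified holink} $\hol(X,S)$ is the
space of paths $\omega\colon I\to X$ such that $\omega(0)\in S$ and
$\omega(]0,1])$ lies in one stratum $T\neq S$. We give $\omega$ the label $T$. The
fibres of $\ev_0\colon\hol(X,S)\to S$ are the \emph{local holinks}. Consider two
conditions.
\begin{enumerate}
\item[(T)] There are an open neighborhood $N_0$ of $S$ and a map
$h\colon N_0\times I\to X$ such that $h(x,0)=x$, $h(x,1)\in S$, the point $h(x,t)$
is in the stratum of $x$ for $t<1$, and $h(x,t)=x$ for $x\in S$.
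\item[(F)] The map $\ev_0\colon\hol(X,S)\to S$ has the homotopy lifting property,
and the lifted homotopy can be chosen so that the label is constant along each of
its tracks.
\end{enumerate}

\begin{definition}[\cite{Qui}]
The space $X$ is \emph{homotopically stratified} if (T) and (F) hold for $S$ in the
subspace $S\cup T$, for each pair of strata $S\prec T$. It is \emph{manifold
homotopically stratified} if, in addition, its strata are locally closed manifolds
without boundary.
\end{definition}

\begin{proposition}[{\cite[Theorem 6.3 and Corollary 6.2]{Hug}}]\label{prop:hughes}
In a homotopically stratified metric space with finitely many strata, each closed
stratum satisfies {\rm(T)} and {\rm(F)}.
\end{proposition}

From now on, $X$ is homotopically stratified. Number its singular strata
$S_1,\dots,S_r$ so that $S_i\preceq S_j$ implies $i\leq j$, and set
\[
X_i=X\setminus(S_1\cup\dots\cup S_{i-1}),\qquad 1\leq i\leq r+1.
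\]
Each $X_i$ is open in $X$ and homotopically stratified. For $i\le r$, the stratum
$S_i$ is closed in $X_i$, so Proposition~\ref{prop:hughes} applies to it. Let
$\cC_i$ be the category of labelled spaces all of whose labels are strata of $X_i$.
Let $\cD_i$ be its full subcategory of spaces dominated by an open subset of $X_i$.

\medskip
\emph{Whenever an index $i\leq r$ is fixed, we write $S=S_i$ and $k=k_S$.} For
$Y\in\cC_i$, put
\begin{align*}
Y'&=Y\setminus Y_S,\\
H(Y)&=\{\omega\colon I\to Y\mid \omega(0)\in Y_S\text{ and }
       \omega(]0,1])\subset Y_T\text{ for some }T\neq S\},\\
E(Y)&=H(Y)\cup\{\text{constant paths in }Y_S\},
\end{align*}
a path having the label of its end point. Then $E(Y)\in\cC_i$, the spaces $Y'$ and
$H(Y)=E(Y)'$ are in $\cC_{i+1}$, and $\ev_1\colon E(Y)\to Y$ is a morphism. The
three constructions are functors which preserve homotopies.

We shall shorten paths with the following lemma.

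\begin{lemma}\label{lem:short}
Let $A$ be a closed subset of a metrizable space $Z$, and let $O\subset Z\times I$
be an open set containing $Z\times\{0\}$ and $A\times I$. There is a continuous map
$\eps\colon Z\to\,]0,1]$, equal to $1$ on $A$, with
$\{z\}\times[0,\eps(z)]\subset O$ for all $z$.
\end{lemma}

\begin{proof}
Each $z$ has an open neighborhood $V_z$ such that $V_z\times[0,\eps_z]\subset O$
for some $\eps_z\in\,]0,1]$. We can take $\eps_z=1$ if $z\in A$, and
$V_z\cap A=\emptyset$ if $z\notin A$. Average the numbers $\eps_z$ with a partition
of unity subordinate to the $V_z$.
\end{proof}

\begin{proposition}\label{prop:section}
Let $U$ be open in $X_i$. There are an open neighborhood $N$ of $U_S$ in $U$ and a
morphism $b\colon N\to E(U)$ with the following properties.
\begin{enumerate}[\rm(a)]
\item The composite $\ev_1\circ b$ is the inclusion $N\subset U$.
\item The composite $b\circ\ev_1\colon E(N)\to E(U)$ is homotopic to the inclusion,
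by a homotopy which fixes the end point of each path.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $h$ as in (T) for $S\subset X_i$, and set $b(x)(t)=h(x,1-t)$. This is a
morphism $N_0\to E(X_i)$, and $b(x)$ is constant for $x\in S$. Since $E(U)$ is open
in $E(X_i)$, the set $N=b^{-1}E(U)$ is an open neighborhood of $U_S$ in $U$.
Property (a) is clear.

For $\omega\in E(N)$, put $\Omega(s,t)=b(\omega(s))(t)$. If $\omega$ is constant, so
is $\Omega$. If not, $\Omega(s,t)$ lies in $U_S$ when $st=0$ and has the label of
$\omega$ when $st>0$. So, for $u\in I$, the paths
\[
t\mapsto\Omega(t,\max(t,u))\qquad\text{and}\qquad t\mapsto\Omega(\max(t,u),t)
\]
belong to $E(U)$ and end at $\omega(1)$. They coincide for $u=0$. For $u=1$, they
are $\omega$ and $b(\omega(1))$. This proves (b).
\end{proof}

\begin{corollary}\label{cor:dom}
If $Y\in\cD_i$, then $Y'$ and $H(Y)$ belong to $\cD_{i+1}$.
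\end{corollary}

\begin{proof}
If $Y$ is dominated by $U$, then $Y'$ and $H(Y)$ are dominated by $U'$ and $H(U)$.
So we may assume that $Y=U$ is open in $X_i$. Then $U'$ and $N'$ are open in
$X_{i+1}$, and it suffices to show that $N'$ dominates $H(U)$.

Apply Lemma~\ref{lem:short} to $Z=H(U)$, $A=\emptyset$ and
$O=\{(\omega,t)\mid\omega(t)\in N\}$. The formula
$\rho(\omega)(t)=\omega(\eps(\omega)t)$ defines the first of the morphisms
\[
H(U)\xrightarrow{\ \rho\ }H(N)\xrightarrow{\ \ev_1\ }N'\xrightarrow{\ b\ }H(U).
\]
By Proposition~\ref{prop:section}(b), their composite is homotopic to
$\rho\colon H(U)\to H(U)$. Moving $\eps$ linearly to $1$ deforms $\rho$ to the
identity.
\end{proof}

\section{Gajer's simplicial set}\label{sec:gajer}

The first statement is well known (\cite{Gaj}, \cite[Section 2]{CSTpi}). We include
the usual argument.

\begin{proposition}\label{prop:kan}
For any labelled space $Y$, the set $\Gp Y$ is a Kan subcomplex of $\sing Y$, and
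$\Gp(Y\times I)=\Gp Y\times\sing I$. In particular, homotopic morphisms induce
homotopic simplicial maps.
\end{proposition}

\begin{proof}
Faces of full simplexes are full. A codegeneracy maps each open face affinely onto
an open face, so degeneracies preserve \eqref{eq:full}. To fill a horn, compose it
with the retraction of $\Delta^m$ onto the horn in the direction which joins the
barycentre of the missing facet to the opposite vertex. This retraction is made of
finitely many affine projections onto the hyperplanes of the other facets, and each
of them is bijective on the hyperplane of the missing facet. Hence \eqref{eq:full}
holds on $\Delta^m$ and on the missing facet. All the other faces lie in the horn.
Finally, a simplex of $Y\times I$ is full exactly when its projection to $Y$ is.
\end{proof}

Next comes excision. For path-connected $U$, $V$ and $U\cap V$ in a stratified
space, it is \cite[Proposition 3.4]{CST}. Our proof uses two classical facts.
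\begin{itemize}
\item \emph{Simplicial approximation} (see \cite[III.4]{GJ} or \cite{Jar}). For
simplicial sets $A\subset B$, any map from a disc and its boundary to $(|B|,|A|)$ is
homotopic, as a map of pairs, to the realisation of a simplicial map
$(K,L)\to(B,A)$. Here $(K,L)$ is an iterated barycentric subdivision of
$(\Delta[n],\partial\Delta[n])$.
\item \emph{Parametric transversality} (\cite[Chapter 2, \S3]{GP}). If $\Psi$ is a
smooth submersion defined on a product $M\times W$, then $\Psi(-,w)$ is transverse
to a given submanifold of the target for almost every $w\in W$.
\end{itemize}

\begin{proposition}\label{prop:excision}
If a labelled space $Y$ is the union of two open subsets $U$ and $V$, then the
inclusion of $A=\Gp U\cup\Gp V$ in $\Gp Y$ is a weak equivalence.
\end{proposition}

\begin{proof}
Let $f\colon(K,L)\to(\Gp Y,A)$ be a simplicial map as above, with adjoint
$\varphi\colon|K|\to Y$. We must deform $|f|$, as a map of pairs, into $|A|$.
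Choose an iterated barycentric subdivision $(K_1,L_1)$ of $(K,L)$ such that
$\varphi$ sends each closed simplex of $K_1$ into $U$ or into $V$. Let
$\lambda\colon K_1\to K$ be the iterated last vertex map. It sends each vertex $x$
to a vertex of its carrier, the simplex of $K$ which has $x$ in its interior. So
$|\lambda|$ is linearly homotopic to the identity of $(|K|,|L|)$, and it is enough
to deform $f\lambda$.

To each vertex $v$ of the ordered simplicial complex $Q=K_1\times\Delta[1]$ we
attach a simplex $F_v$ of $K$. It is the vertex $\lambda(x)$ if $v=(x,0)$, and the
carrier of $x$ if $v=(x,1)$. When $v$ runs over the vertices of a simplex $\tau$ of
$Q$, the $F_v$ are faces of one simplex of $K$; let $F_\tau$ be the face they span.
Each point $w=(w_v)$ of $W=\prod_v\mathring F_v$ thus defines a map
$g_w\colon|Q|\to|K|$, affine on simplexes, with $g_w(v)=w_v$.

We claim that, for almost every $w$, the map $\varphi g_w$ is full on all the
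simplexes of $Q$. For a simplex $\tau$, consider
\[
\Psi\colon\mathring\tau\times W\to\mathring F_\tau,\qquad
\Psi(t,w)=g_w(t)=\sum_{v\in\tau}t_vw_v .
\]
This is a submersion. Indeed, the coordinates $(t_vw_v)_{v\in\tau}$ identify
$\mathring\tau\times\prod_{v\in\tau}\mathring F_v$ with the interior of the abstract
join of the $F_v$. This join is a simplex, and $\Psi$ becomes its natural affine
surjection onto $F_\tau$. Now $\varphi$ is full on $F_\tau$. So, for each singular
$T$, the set $\mathring F_\tau\cap\varphi^{-1}Y_T$ is covered by finitely many
affine subspaces of codimension $\geq k_T+2$. For almost every $w$, the affine map
$g_w|_{\mathring\tau}$ is transverse to all of them, and then
$\mathring\tau\cap(\varphi g_w)^{-1}Y_T$ has codimension $\geq k_T+2$ in $\tau$.
There are finitely many $\tau$ and $T$, so the claim follows from \eqref{eq:full}.

Choose such a $w$, with each $w_{(x,1)}$ so close to $x$ that $\varphi g_w$ sends
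each simplex of $K_1\times\{1\}$ into $U$ or into $V$. Then $\varphi g_w$ is adjoint
to a simplicial homotopy $Q\to\Gp Y$ from $f\lambda$ to a map with values in $A$.
It sends $L_1\times\Delta[1]$ into $A$, because $g_w$ maps each simplex of this
subcomplex into a simplex of $L$.
\end{proof}

The next two propositions show that $E$ plays the role of a tubular neighborhood.
For $Y\in\cC_i$, the morphism $\ev_1$ induces a natural map
\[
\kappa_Y\colon\ \Gp E(Y)\cup_{\Gp H(Y)}\Gp Y'\longrightarrow\Gp Y .
\]
Its source is a homotopy pushout, since $\Gp H(Y)\to\Gp E(Y)$ is injective.

\begin{proposition}\label{prop:push}
If $U$ is open in $X_i$, then $\kappa_U$ is a weak equivalence.
\end{proposition}

\begin{proof}
For a morphism $Z\to U$, put $C(Z)=\Gp Z\cup_{\Gp Z'}\Gp U'$. This is a functor on
labelled spaces over $U$, and $\kappa_U$ is the map $C(E(U))\to C(U)=\Gp U$. It has
two properties.
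\begin{enumerate}[(i)]
\item If $Z_S$ is closed in $Z$ and $V$ is an open neighborhood of $Z_S$, then
$C(V)\to C(Z)$ is a weak equivalence. Indeed, $\Gp V\cap\Gp Z'=\Gp V'$, so this map
is a cobase change of the inclusion $\Gp V\cup\Gp Z'\subset\Gp Z$. The latter is a
trivial cofibration by Proposition~\ref{prop:excision}.
\item Morphisms which are homotopic over $U$ induce the same map in the homotopy
category. Indeed, $C(Z\times I)\to C(Z)$ is a weak equivalence, by
Proposition~\ref{prop:kan} and the gluing lemma.
\end{enumerate}
Apply $C$ to the following morphisms over $U$, given by
Proposition~\ref{prop:section}:
\[
E(N)\xrightarrow{\ \ev_1\ }N\xrightarrow{\ b\ }E(U)\xrightarrow{\ \ev_1\ }U .
\]
The composite of the last two is the inclusion of an open neighborhood of $U_S$.
The composite of the first two is homotopic over $U$ to the inclusion of an open
neighborhood of $E(U)_S$. By (i) and (ii), both composites become isomorphisms in
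the homotopy category. So $C(b)$ has a left and a right inverse there. It is
therefore an isomorphism, and so is $\kappa_U$.
\end{proof}

Call a map \emph{$k$-truncated} if, at every base point, it is injective on $\pi_j$
for $j\geq k+1$ and surjective on $\pi_j$ for $j\geq k+2$. Equivalently, its
homotopy fibres have no homotopy in degrees $>k$. (They are empty or weakly
contractible if $k=-1$, and weakly contractible if $k=-2$.)

\begin{proposition}\label{prop:fill}
If $U$ is open in $X_i$, then $\ev_0\colon\Gp E(U)\to\sing U_S$ has the right lifting
property with respect to $\partial\Delta[m]\subset\Delta[m]$ for all $m\geq k+2$.
In particular, it is $k$-truncated.
\end{proposition}

\begin{proof}
The second assertion follows from the first, since both simplicial sets are Kan
complexes. Let $\alpha\colon\partial\Delta^m\to E(U)$ be full on each face, and let
$\beta\colon\Delta^m\to U_S$ extend $\ev_0\circ\alpha$. If $m=0$, then $k=-2$ and
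the constant path at $\beta$ is a lift. Assume $m\geq1$. Let $c$ be the barycentre
of $\Delta^m$, and write $[z,u]=(1-u)z+uc$ for $z\in\partial\Delta^m$ and $u\in I$.
Let $\delta(z)$ be the diameter of the path $\alpha(z)$, and let
$Z=\{\delta>0\}=\alpha^{-1}H(U)$.

By (F), there is a map $\gamma\colon Z\times I\to H(X_i)$ such that
$\gamma(z,0)=\alpha(z)$, and such that the path $\gamma(z,u)$ starts at
$\beta[z,u]$ and has the label of $\alpha(z)$. Apply Lemma~\ref{lem:short} to the
space $Z\times[0,1[$, its closed subset $Z\times\{0\}$, and the open set of
$(z,u,t)$ such that
\[
\gamma(z,u)(t)\in U\qquad\text{and}\qquad
d\bigl(\gamma(z,u)(t),\beta[z,u]\bigr)<2(1-u)\delta(z).
\]
With the resulting function $\eps$, define $\sigma\colon\Delta^m\to E(U)$ by
\[
\sigma[z,u](t)=
\begin{cases}
\gamma(z,u)(\eps(z,u)\,t)&\text{if $z\in Z$ and $u<1$,}\\
\beta[z,u]&\text{otherwise.}
\end{cases}
\]
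This map is continuous on the open set where the first formula applies. It is
continuous at the other points because $\sigma[z,u]$ is within $2(1-u)\delta(z)$ of
the constant path at $\beta[z,u]$, and this bound is continuous and vanishes at
those points. Moreover, $\sigma$ extends $\alpha$ and lifts $\beta$.

It remains to check \eqref{eq:full} on the interior of $\Delta^m$. For $u<1$, the
path $\sigma[z,u]$ has the label of $\alpha(z)$, and $\sigma(c)$ has the label $S$.
So $\sigma^{-1}E(U)_T\setminus\{c\}$ lies in the cone with apex $c$ on
$\alpha^{-1}E(U)_T$. For singular $T$, the latter set has codimension $\geq k_T+2$
in each facet, so its cone has codimension $\geq k_T+2$ in $\Delta^m$. The point
$c$ matters only for $T=S$, and it has codimension $m\geq k+2$.
\end{proof}

\section{Truncation of the links}\label{sec:trunc}

\subsection{The linkwise localization}

Localization with respect to $\mathbb S^{k+1}\to\mathbb D^{k+2}$ is the Postnikov
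section $P_k$. We allow $k=-1$ and $k=-2$, with $\mathbb S^{-1}=\emptyset$, and we
let $P_\infty$ be the identity. By \cite[Theorem 6.1.3]{Hir}, a map $A\to B$ factors
functorially as a cofibration followed by a fibration,
\[
A\longrightarrow\tP_kA\longrightarrow B,
\]
where the first map induces the Postnikov $k$-section on each homotopy fibre over
$B$. Two properties can be read off on homotopy fibres.
\begin{enumerate}
\item[(P1)] If $A\to B$ is $k$-truncated, then $A\to\tP_kA$ is a weak equivalence.
\item[(P2)] A $(k+1)$-connected map $A\to A_1$ over a weak equivalence $B\to B_1$
induces a weak equivalence $\tP_kA\to\tP_kA_1$.
\end{enumerate}

An \emph{augmented functor} is a functor $\cF$ from a category of labelled spaces to
spaces, together with a natural map $e\colon\cF Y\to Y$. Given one on $\cC_{i+1}$
and $Y\in\cC_i$, let $\Theta_i\cF(Y)$ be the double mapping cylinder of
\[
\tP_k\cF H(Y)\longleftarrow\cF H(Y)\xrightarrow{\ \cF(\ev_1)\ }\cF Y',
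\]
where $\tP_k$ is applied to $\ev_0\circ e\colon\cF H(Y)\to Y_S$. The functor
$\Theta_i\cF$ on $\cC_i$ is again augmented: use the projection to $Y_S$ on the
left end, the map $(x,t)\mapsto e(x)(t)$ on the cylinder $\cF H(Y)\times I$, and $e$
on the right end.

\begin{definition}[{\cite[Section 4.1]{CST}}]
Set $\cL_{r+1}Y=Y$ on $\cC_{r+1}$, and $\cL_i=\Theta_i\cL_{i+1}$ on $\cC_i$. The
\emph{linkwise localization} of $X$ is $\cL_\Phi X=\cL_1X$. The letter $\Phi$ stands
for the family of maps $\mathbb S^{k_T+1}\to\mathbb D^{k_T+2}$.
\end{definition}

This is the recursion of \cite{CST}. As there, the holink has one stratum less than
$X$: the paths ending in a given stratum are treated together. The augmentation
makes explicit the map from the localized holink to $S$.

\subsection{Comparison with the Gajer space}

\begin{theoremb}\label{thm:main}
Let $X$ be a homotopically stratified space with finitely many strata, and let $\p$
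be any perversity on $X$. Then $\cL_\Phi X$ and $|\Gp X|$ are weakly equivalent. If
the regular strata are manifolds, they are homotopy equivalent.
\end{theoremb}

\begin{proof}
Write $GY=|\Gp Y|$, augmented by $GY\subset|\sing Y|\to Y$. For augmented functors
on $\cD_i$, write $\cF\sim\cF_1$ if they are joined by a zigzag of natural weak
equivalences which commute with the augmentations. We show by descending induction
that $\cL_i\sim G$ on $\cD_i$. Since $X\in\cD_1$, this gives the first assertion.

On $\cD_{r+1}$ there are no singular labels, and $GY=|\sing Y|\to Y$ is a weak
equivalence. Assume $\cL_{i+1}\sim G$ on $\cD_{i+1}$. By Corollary~\ref{cor:dom},
$\Theta_i$ takes augmented functors on $\cD_{i+1}$ to augmented functors on $\cD_i$.
It preserves $\sim$, by (P2) and the gluing lemma. So $\cL_i\sim\Theta_iG$, and it
remains to prove $\Theta_iG\sim G$ on $\cD_i$.

Let $Y\in\cD_i$. The following natural maps, where $\tP_k$ is formed over $Y_S$, are
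weak equivalences:
\[
\tP_kGH(Y)\xrightarrow{\ \iota_Y\ }\tP_kGE(Y)\xleftarrow{\ \eta_Y\ }GE(Y),
\qquad\text{and}\qquad\kappa_Y .
\]
For $\iota_Y$, note that a full simplex of $E(Y)$ of dimension $\leq k+1$ avoids
$E(Y)_S$. So $GH(Y)\subset GE(Y)$ is $(k+1)$-connected, and (P2) applies. For
$\eta_Y$ and $\kappa_Y$, the case of an open subset $U$ of $X_i$ is given by
Proposition~\ref{prop:fill} with (P1), and by Proposition~\ref{prop:push}. In
general, choose morphisms $Y\to U\to Y$ with composite homotopic to the identity.
This composite induces weak equivalences on $GE(Y)$, $GH(Y)$, $GY'$, $GY$ and $Y_S$,
hence on the sources and targets of $\eta_Y$ and $\kappa_Y$. In the homotopy
category, $\eta_Y$ and $\kappa_Y$ are thus retracts of the isomorphisms $\eta_U$ and
$\kappa_U$, so they are isomorphisms.

For a space $B$ under $GH(Y)$, let $M(B)$ be the double mapping cylinder of
$B\leftarrow GH(Y)\to GY'$. By the gluing lemma, we obtain natural weak equivalences
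\[
\Theta_iG(Y)=M(\tP_kGH(Y))\longrightarrow M(\tP_kGE(Y))
\longleftarrow M(GE(Y))\longrightarrow GY,
\]
where the last one collapses the cylinder and applies $|\kappa_Y|$. We check the
augmentations. For $s\in I$, define $e_s\colon M(GE(Y))\to Y$ by $x\mapsto e(x)(s)$
on $GE(Y)$, by $(x,t)\mapsto e(x)(\max(s,t))$ on the cylinder, and by $e$ on $GY'$.
Augment $M(\tP_kGE(Y))$ in the same way as $\Theta_iG(Y)$. Then the first two arrows
commute with the augmentations for $e_0$, and the last one for $e_1$. The two ends
of $M(GE(Y))\times I$, augmented by the homotopy $(e_s)$, join these two choices.
Hence $\Theta_iG\sim G$, and the induction is complete.

Suppose now that the regular strata are manifolds. They are open in $X$, so each
$Y\in\cD_{r+1}$ is dominated by a disjoint union of manifolds. It therefore has the
homotopy type of a CW complex \cite{Mil}. This property passes from the source of a
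cofibration (a retract of a relative cell complex) to its target, and it is
preserved by double mapping cylinders. By Corollary~\ref{cor:dom} and induction,
$\cL_iY$ has it for all $Y\in\cD_i$. Whitehead's theorem gives the second assertion.
\end{proof}

Theorem~\ref{thm:A} is a particular case. We also see that the weak homotopy type of
$\cL_\Phi X$ does not depend on the numbering of the strata. We end with a space
whose holink is not connected.

\begin{example}
Let $X$ be the sphere $\mathbb S^2$ with two points identified, and let $S$ be the
resulting point, of codimension $2$. The holink has the homotopy type of
$\mathbb S^1\sqcup\mathbb S^1$, and each circle maps to the cylinder $X\setminus S$
by a homotopy equivalence. The Postnikov $k$-section of the holink is the holink
itself for $k\geq1$, two points for $k=0$, and one point for $k\leq-1$. Since
$D\p(S)=-\p(S)$, Theorem~\ref{thm:main} gives
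\[
|\Gp X|\simeq
\begin{cases}
\mathbb S^1&\text{if }\p(S)<0,\\
\mathbb S^2&\text{if }\p(S)=0,\\
\mathbb S^2\vee\mathbb S^1&\text{if }\p(S)>0.
\end{cases}
\]
These are the homotopy types of the regular part, of the normalization, and of $X$.
\end{example}

\end{document}
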